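\documentclass[aip,amsmath,amssymb,preprint]{revtex4-1}

\newcommand{\qed}{\hfill $\Box$}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}

\begin{document}
\renewcommand{\theenumi}{(\arabic{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title{Integrable discretization of SIR epidemic models with arbitrary order and arbitrary step size}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Explicit discretizations of the SIR model with vaccination are constructed for every order of accuracy $p$.
Each has the same conserved quantities as the continuous model and is an analytic diffeomorphism of the positive quadrant for every step size $\delta>0$.
Thus neither the forward nor the backward evolution needs a small step.
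Each also preserves an analytic area form and, when the vaccination rate is positive, has relative error $O(\delta^p)$ uniformly in time and in the initial values.
The limit $p\to\infty$ gives the exact solution in the physical time.
It is then determined how much of this structure can be written in closed form, that is, by elementary functions, the Lambert W function and implicit equations built from them.
A discretization and its conserved quantity can both be in closed form if and only if the birth/death rate vanishes.
An invariant area form can be in closed form as well if and only if, in addition, the vaccination rate equals the recovery rate.
\end{abstract}

\keywords{SIR model, integrable system, conserved quantity, discretization, Lambert W function}
\maketitle

\section{Introduction}
\label{sec:intro}

The SIR model of Kermack and McKendrick \cite{KM27} is the basic compartment model of an epidemic.
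It conserves the total population and a second, logarithmic, quantity.
Both survive when the susceptible are vaccinated at a constant rate, as long as births and deaths are neglected.
Following Nobe \cite{Nobe23}, we call the resulting system the SIRv model.
Its trajectories are described by the Lambert W function, and the time along them is given by a quadrature \cite{HLM14,Nobe23,Nobe24}.

Discrete models retaining parts of this structure have been studied at least since the work of Willox et al. \cite{WGCR03}.
For the model without vaccination, Tanaka and Maruno \cite{TM22} obtained integrable discretizations whose time step varies along the orbit, and Diekmann et al. \cite{DOPB21} gave a first-order model with the correct final size relation.
The work closest to ours is that of Nobe \cite{Nobe23}, whose Theorem 4 provides an explicit discretization of the SIRv model with the same conserved quantities as the continuous model.
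That discretization is of first order, and its backward evolution is shown to be unique only for step sizes below a bound depending on the point.
Moreover, for each step size it sends some positive states to negative ones (remark \ref{rem:old}).
Exact conservation is also available from general methods, such as the implicit discrete gradient schemes \cite{IA88} and the conservative integrators of Shadwick et al. \cite{SBM99}.
We know of no explicit scheme of high order that has been shown to be conservative, positive and invertible for all step sizes.

In this paper, we construct such schemes for every order $p$ (theorem \ref{thm:main}).
They are integrable in the sense of Liouville \cite{Veselov91}, since they preserve an area form together with the conserved quantity.
For a positive vaccination rate, their relative error does not grow with time (theorem \ref{thm:error}).
The construction applies nested Gauss quadrature to a Duhamel formula.
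This device is known from bound-preserving integrators for the Allen--Cahn equation \cite{QZZ25} and positivity-preserving integrators for the Lindblad equation \cite{HAC26}.
What we add is a form of the SIRv model in which every stage is a convex combination of increasing diffeomorphisms of the invariant curve.

The area form we obtain is an infinite product, and the schemes require the birth/death rate to vanish.
We prove that, apart from one elementary case, no other discretization in closed form can do better in either respect (theorem \ref{thm:class}).
Ge and Marsden \cite{GM88} observed that a map preserving both the original Hamiltonian and the original symplectic form is a reparametrized exact flow.
Theorem \ref{thm:class} allows both objects to be deformed with the step size, as is usual in integrable discretization.
Our closed forms are the exponentially algebraic functions \cite{Kirby10,JK25}, and we treat them by the method of differential forms due to Ax \cite{Ax71} and Rosenlicht \cite{Rosenlicht76}.
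Earlier transcendence results for these models concern the solutions \cite{Prodanov20,DN25} and the rational first integrals \cite{Chen20} of the differential equations, rather than their discretizations.

The rest of the paper is arranged as follows.
In \S\ref{sec:SIR}, we describe the invariant curves of the continuous model.
In \S\ref{sec:DSIR}, we construct the discrete models, establish their integrability and accuracy, and deduce an exact solution.
In \S\ref{sec:CF}, we classify the parameters admitting an integrable discretization in closed form.
\S\ref{sec:CONCL} contains concluding remarks.

\section{SIR models and their invariant curves}
\label{sec:SIR}

\subsection{SIR model with vaccination}

Let $x$, $y$ and $z$ be the densities of the susceptible, the infected and the recovered, scaled so that the transmission rate is $1$.
Let $\gamma>0$, $\nu\geq0$ and $\mu\geq0$ be the recovery, vaccination and birth/death rates.
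We fix the value $N>0$ of the conserved quantity $q_1=x+y+z$ and eliminate $z$, so that every discretization below conserves $q_1$.
The SIR model with vaccination then reads
\begin{align}
x'=m-\hat\nu x-xy,\qquad y'=xy-\hat\gamma y,
\label{eq:full}
\end{align}
where $\hat\nu=\nu+\mu$, $\hat\gamma=\gamma+\mu$ and $m=\mu N$.
For $\mu=0$ it is the SIRv model
\begin{align}
x'=-xy-\nu x,\qquad y'=xy-\gamma y,
\label{eq:SIRv}
\end{align}
in which we include the original SIR model $\nu=0$.
On the open quadrant $\R_+^2$, the flow of \eqref{eq:SIRv} preserves
\begin{align*}
q_2=-x-y+\gamma\log x-\nu\log y
\qquad\mbox{and}\qquad
\omega=\frac{dx\wedge dy}{xy}.
\end{align*}

\begin{remark}\label{rem:old}\normalfont
The first component of the discrete SIRv model of Ref.~\onlinecite{Nobe23} is
\[
x^{n+1}=x^n-y^n\left(e^{\delta x^n}-1\right)-\delta\nu x^n.
\]
This is negative whenever $\delta(y^n+\nu)\geq1$.
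Hence that model does not map $\R_+^2$ into itself for any $\delta>0$.
\end{remark}

\subsection{Invariant curve}
\label{subsec:IC}

Let $\mu=0$, and let $\Gamma$ be the level curve of $q_2$ through $(x,y)\in\R_+^2$.
The point of $\Gamma$ with abscissa $xe^{-\lambda}$, when it exists, has the ordinate
\begin{align}
J(x,y;\lambda):=
\begin{cases}
\nu W\left(\dfrac{y}{\nu}e^{\eta/\nu}\right)&(\nu>0),\\[2mm]
\eta&(\nu=0),
\end{cases}
\qquad
\eta:=y+x\left(1-e^{-\lambda}\right)-\gamma\lambda.
\label{eq:J}
\end{align}
Here $W$ is the principal branch of the Lambert W function \cite{CGHJK96}, which is analytic near $[0,\infty)$.
Thus $\Gamma$ is a graph $y=Y(\xi)$ over an open interval $I$ of the variable $\xi=\log x$, and
\[
\frac{dY}{d\xi}=\frac{Y(\gamma-e^\xi)}{Y+\nu}.
\]
If $\nu>0$ then $I=\R$ and $Y$ is bounded.
If $\nu=0$ then $I=(\xi_-,\xi_+)$ is bounded, $Y$ has simple zeros at $\xi_\pm$, and $e^{\xi_-}<\gamma<e^{\xi_+}$.

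On $\Gamma$, the model is $\xi'=-\nu-Y(\xi)$.
Hence a solution sweeps $I$ from right to left as $t$ runs over $\R$.
It tends to $(x_\infty,0)$ as $t\to\infty$, where $x_\infty=0$ for $\nu>0$ and $x_\infty=e^{\xi_-}$ for $\nu=0$.

\begin{lemma}\label{lem:G}\normalfont
The function $G(\xi):=\xi-Y(\xi)/\gamma$ is an analytic diffeomorphism of $I$ onto itself.
It satisfies $G(\xi)<\xi$ and $0<dG/d\xi\leq\max(1,e^\xi/\gamma)$.
\end{lemma}

(Proof)\quad
The derivative
\[
\frac{dG}{d\xi}=\frac{\nu+Ye^\xi/\gamma}{\nu+Y}
\]
is a weighted mean of $1$ and $e^\xi/\gamma$.
The map is onto because $Y$ is bounded for $\nu>0$ and vanishes at $\xi_\pm$ for $\nu=0$.
\qed

Let $(x(t),y(t))$ be the solution starting at $(x,y)$, and put $\Lambda(t):=\int_0^ty(s)ds$.
Then
\begin{align}
x(t)=xe^{-\nu t-\Lambda(t)},\qquad y(t)=J(x,y;\nu t+\Lambda(t)).
\label{eq:sol}
\end{align}
We introduce
\[
\varepsilon(t):=1-e^{-\gamma t},\qquad
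s(c,t):=\frac1\gamma\log\left(1+c\left(e^{\gamma t}-1\right)\right).
\]
Integrating $(e^{\gamma s}\Lambda)'=\gamma e^{\gamma s}(\Lambda+y(s)/\gamma)$ over $[0,t]$ and substituting $s=s(c,t)$, we find
\begin{align}
\Lambda(t)=\varepsilon(t)\int_0^1
\left[\Lambda(s)+\frac1\gamma J(x,y;\nu s+\Lambda(s))\right]_{s=s(c,t)}dc.
\label{eq:Duhamel}
\end{align}
This is the equation that we will discretize.

\subsection{Invariant algebraic curves}

Now let $\mu\geq0$, and let
\[
D=(m-\hat\nu x-xy)\partial_x+y(x-\hat\gamma)\partial_y
\]
be the vector field of \eqref{eq:full}.
A polynomial $P\in\C[x,y]$ is called invariant if it divides $DP$, and $DP/P$ is then called its cofactor.
The next lemma is used only in \S\ref{sec:CF}.

\begin{lemma}\label{lem:Darboux}\normalfont
Assume $\mu>0$ or $\gamma\neq\nu$.
Up to constant factors, the irreducible invariant polynomials are $y$, together with $x$ if $\mu=0$, and $x+y-m/\hat\nu$ if $\gamma=\nu$.
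\end{lemma}

(Proof)\quad
These polynomials are clearly invariant.
Let $P$ be an irreducible invariant polynomial of degree $d$, not divisible by $y$, with cofactor $\kappa_0+\kappa_1x+\kappa_2y$.
Setting $y=0$ and comparing degrees in $x$ gives $\kappa_1=0$.
The homogeneous part $P_d$ of top degree satisfies $x(\partial_y-\partial_x)P_d=\kappa_2P_d$.
Hence $P_d$ is a constant multiple of $x^i(x+y)^{d-i}$ for some $i$, and $\kappa_2=-i$.

First let $\gamma\neq\nu$.
In the variables $x$ and $r=x+y$, the cofactor is $ix-ir+\kappa_0$ and
\[
D=\left(x^2-(r+\hat\nu)x+m\right)\partial_x+\left(m-\hat\gamma r+(\gamma-\nu)x\right)\partial_r.
\]
If $P_*(r)x^l$ is the leading term of $P$ in $x$, then $lP_*+(\gamma-\nu)dP_*/dr=iP_*$.
So $l=i$ and $P_*$ is constant.
Since $P$ contains $x^ir^{d-i}$, we get $i=d$.
Return to the variables $x,y$, and let $P^*(x)y^l$ be the leading term of $P$ in $y$.
Then $x\,dP^*/dx=d\cdot P^*$, so $P^*$ is a constant multiple of $x^d$, which forces $l=0$.
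Thus $P$ is a multiple of $x$, and $x$ is invariant only for $m=0$.

Next let $\gamma=\nu$ and $\mu>0$.
In the variables $r=x+y-m/\hat\nu$ and $y$, we have
\[
D=-\hat\nu r\partial_r+y(r+c-y)\partial_y,\qquad c=m/\hat\nu-\hat\nu>-\hat\nu.
\]
Write $P=\sum_lP_{(l)}(r)y^l$.
The terms of degree $0$ in $y$ show that $P_{(0)}$ is a monomial.
The terms of degree $1$ show that the Laurent polynomial $v=P_{(1)}/P_{(0)}$ satisfies
\[
-\hat\nu r\frac{dv}{dr}+(r+c)v=-i.
\]
If $i\neq0$, the highest exponent in $v$ is $-1$.
The lowest exponent $-l\leq-1$ then requires $\hat\nu l+c=0$, which is impossible.
Hence $i=0$ and the cofactor is constant.
Since $D$ raises every positive degree in $y$, we get $P=P_{(0)}$, and $P$ is a multiple of $r$.
\qed

Under the assumption of the lemma, consider a trajectory through a point that lies on none of these lines and at which $Dx\neq0$.
It is locally the graph of a function $y(x)$ transcendental over $\C(x)$.
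Indeed, an irreducible polynomial $P$ vanishing on the graph would divide $DP$.

\section{Discrete SIR models and their integrability}
\label{sec:DSIR}

Throughout this section we assume $\mu=0$.

\subsection{Integrable discretization of SIRv model}

For $k\geq2$, let $c_{ki}\in(0,1)$ and $b_{ki}>0$ be the nodes and weights of the Gauss--Legendre rule on $[0,1]$ with $\lceil k/2\rceil$ nodes.
This rule is exact for polynomials of degree less than $k$.
Imitating \eqref{eq:Duhamel}, we define functions $\Lambda_k(\delta)=\Lambda_k(x,y;\delta)$ by
\begin{align}
\Lambda_1(\delta)&:=\frac{\varepsilon(\delta)}{\gamma}y,\nonumber\\
\Lambda_k(\delta)&:=\varepsilon(\delta)\sum_ib_{ki}
\left[\Lambda_{k-1}(s_i)+\frac1\gamma J\bigl(x,y;\nu s_i+\Lambda_{k-1}(s_i)\bigr)\right],
\qquad s_i=s(c_{ki},\delta).
\label{eq:rec}
\end{align}
The discrete SIRv model of order $p$ is the map $\Phi_\delta:(x^n,y^n)\mapsto(x^{n+1},y^{n+1})$ given by
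\begin{align}
x^{n+1}=x^ne^{-\lambda},\qquad y^{n+1}=J(x^n,y^n;\lambda),\qquad
\lambda=\nu\delta+\Lambda_p(x^n,y^n;\delta).
\label{eq:dSIRv}
\end{align}

For example, with $T=\tanh(\gamma\delta/2)$,
\[
\Lambda_2(\delta)=\frac{1-e^{-\gamma\delta}}{\gamma}
\left[Ty+J\left(x,y;\frac\nu\gamma\log\frac{1+e^{\gamma\delta}}2+\frac{Ty}\gamma\right)\right].
\]
For $p=1,2,3,4$, one step takes $1,2,5,11$ evaluations of $J$, respectively.
For $\nu=0$ all the formulas are elementary.
The case $\nu=0$, $p=1$ is known: it is the dSIR-I model of Ref.~\onlinecite{Nobe23} with $\delta$ replaced by $\varepsilon(\delta)/\gamma$, and is a model of the type considered in Ref.~\onlinecite{DOPB21}.

On an invariant curve $\Gamma$, put
\[
F_k(\xi,\delta):=\xi-\nu\delta-\Lambda_k(e^\xi,Y(\xi);\delta).
\]

\begin{lemma}\label{lem:mono}\normalfont
For any $k\geq1$ and $\delta>0$, the function $F_k(\cdot,\delta)$ is an analytic diffeomorphism of $I$ onto itself with positive derivative, and $F_k(\xi,\delta)<\xi-\nu\delta$.
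\end{lemma}

(Proof)\quad
Write $\varepsilon=\varepsilon(\delta)\in(0,1)$.
We have $F_1=(1-\varepsilon)\xi+\varepsilon G(\xi)-\nu\delta$.
If the assertion holds for $k-1$, then the value of $J$ in \eqref{eq:rec} is $Y(F_{k-1}(\xi,s_i))$, and hence
\begin{align}
F_k(\xi,\delta)=(1-\varepsilon)\xi
+\varepsilon\sum_ib_{ki}\left[G\bigl(F_{k-1}(\xi,s_i)\bigr)+\nu s_i\right]-\nu\delta.
\label{eq:convex}
\end{align}
By lemma \ref{lem:G}, $F_k$ is a convex combination of increasing diffeomorphisms of $I$, followed by a translation.
The translation is trivial for $\nu=0$, and $I=\R$ for $\nu>0$.
So $F_k$ is again such a diffeomorphism.
Each bracket in \eqref{eq:convex} is less than $\xi$, which gives the inequality.
The same argument applies to $F_1$.
\qed

\begin{lemma}\label{lem:order}\normalfont
The function $\Lambda_k$ is analytic near $\{x\geq0,\ y\geq0,\ \delta\geq0\}$.
The difference $\Lambda_k(\delta)-\Lambda(\delta)$ is $O(\delta^{k+1})$, and it vanishes identically on $x=0$ and on $y=0$.
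\end{lemma}

(Proof)\quad
Analyticity follows from \eqref{eq:J} and \eqref{eq:rec}.
By continuity, \eqref{eq:sol} and \eqref{eq:Duhamel} hold on the closed quadrant.

Clearly $\Lambda_1-\Lambda=O(\delta^2)$.
The integrand of \eqref{eq:Duhamel} at $t=\delta$ is an analytic function of $c(e^{\gamma\delta}-1)$, so the $k$-th rule integrates it with error $O(\delta^k)$.
Replacing $\Lambda$ by $\Lambda_{k-1}$ at the nodes causes another error $O(\delta^k)$, by induction.
Both errors are multiplied by $\varepsilon(\delta)=O(\delta)$.

On $y=0$ we have $\Lambda_k=\Lambda=0$, because $J(x,0;\nu s)=0$.
On $x=0$ we have $y(t)=ye^{-\gamma t}$, so $\Lambda=\Lambda_1$ and the integrand of \eqref{eq:Duhamel} is the constant $y/\gamma$.
Hence \eqref{eq:rec} reproduces $\Lambda$ for every $k$.
\qed

\begin{theorem}\label{thm:main}\normalfont
Let $\gamma>0$, $\nu\geq0$ and $p\geq1$.
The system \eqref{eq:dSIRv} of difference equations has the following properties.
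\begin{enumerate}
\item It agrees with the time-$\delta$ flow of the SIRv model up to $O(\delta^{p+1})$.
\item It has the conserved quantity $q_2$.
\item For every $\delta>0$, $\Phi_\delta$ is an analytic diffeomorphism of $\R_+^2$ onto itself.
In particular, the forward and the backward evolutions exist, are unique and stay positive.
\item For every $\delta>0$ and every orbit, there is a strictly increasing sequence $(t_n)_{n\in\Z}$ with $t_0=0$ and $t_n\to\pm\infty$ as $n\to\pm\infty$, such that $(x^n,y^n)=(x(t_n),y(t_n))$.
In particular, $x^n$ decreases, $z^n$ increases, and the final state is exactly that of the continuous model.
\end{enumerate}
\end{theorem}

(Proof)\quad
Property (1) follows from \eqref{eq:sol} and lemma \ref{lem:order}.
Property (2) follows from the definition of $J$ and lemma \ref{lem:mono}.

Since $\partial q_2/\partial y<0$, the pair $(\xi,q_2)$ is a global analytic coordinate system on $\R_+^2$.
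In these coordinates $\Phi_\delta$ is $(\xi,q_2)\mapsto(F_p(\xi,\delta),q_2)$.
By lemma \ref{lem:mono} it is bijective with positive Jacobian, which proves (3).

The sequence $\xi^n=\log x^n$ is strictly decreasing.
A limit in $I$, in either direction, would be a fixed point of $F_p$, and there is none.
So $\xi^n$ tends to the ends of $I$, and (4) follows from \S\ref{subsec:IC} and $z'=\nu x+\gamma y>0$.
\qed

\subsection{Accuracy and invariant area form}

Let $\Sigma:=\{(x,y)\in\R_+^2\mid x+y\leq N\}$ be the set of admissible states.
By theorem \ref{thm:main} (4), $\Phi_\delta$ maps $\Sigma$ into itself.

\begin{theorem}\label{thm:error}\normalfont
There are constants $C,\delta_0>0$, depending only on $p$, $\gamma$, $\nu$ and $N$, with the following properties.
\begin{enumerate}
\item For $0<\delta\leq\delta_0$, $(x^0,y^0)\in\Sigma$ and $n\geq0$,
\[
|t_n-n\delta|+\left|\log\frac{x^n}{x(n\delta)}\right|+\left|\log\frac{y^n}{y(n\delta)}\right|
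\leq C\delta^p\min\left(n\delta,\frac1\nu\right),
\]
where $1/\nu=\infty$ for $\nu=0$.
\item For every $\delta>0$, $\Phi_\delta$ preserves an area form $\rho_\delta\omega$ with $\rho_\delta$ positive and analytic on $\R_+^2$.
If $\delta\leq\delta_0$ then $|\log\rho_\delta|\leq C\delta^p$ on $\Sigma$.
\end{enumerate}
\end{theorem}

(Proof)\quad
Write $\Phi_\delta(x,y)=(xA,yB)$.
By lemma \ref{lem:order}, $A$ and $B$ are analytic near $\{x,y,\delta\geq0\}$, with $A=e^{-\nu\delta}$ on $y=0$ and $B=e^{-\gamma\delta}$ on $x=0$.
We have $\Phi_\delta^*\omega=j\omega$, where
\[
j=\left(1+\frac{xA_x}{A}\right)\left(1+\frac{yB_y}{B}\right)-\frac{xyA_yB_x}{AB}.
\]
The function $j$ is positive on $\R_+^2$.
It is analytic wherever $AB\neq0$, and equals $1$ at such points of both axes.
Since the flow preserves $\omega$, we also have $j=1+O(\delta^{p+1})$.

Choose $\delta_0\leq1$ so that $A,B>0$ on the box $[0,N]^2\times[0,\delta_0]$.
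Below we decrease $\delta_0$ and increase $C$ finitely many times.
Both $\Lambda_p-\Lambda$ and $j-1$ vanish on $x=0$ and on $y=0$, and are $O(\delta^{p+1})$.
Bounding their derivatives $\partial_x\partial_y\partial_\delta^{p+1}$ on the box, we get
\begin{align}
|\Lambda_p(\delta)-\Lambda(\delta)|+|j-1|\leq Cxy\delta^{p+1}.
\label{eq:local}
\end{align}

(1)\
Let $\tau$ be the time taken by the flow from $(x,y)\in\Sigma$ to $\Phi_\delta(x,y)$.
Then $\nu\tau+\Lambda(\tau)=\nu\delta+\Lambda_p(\delta)$, that is,
\[
\int_\delta^\tau(\nu+y(t))dt=\Lambda_p(\delta)-\Lambda(\delta).
\]
Since $y(t)\geq ye^{-\gamma t}$, \eqref{eq:local} gives $\left|\int_\delta^\tau e^{-\gamma t}dt\right|\leq Cx\delta^{p+1}$.
For small $\delta_0$ this forces $\tau\leq2$, and hence $|\tau-\delta|\leq Cx\delta^{p+1}$.
By lemma \ref{lem:mono}, $x^l\leq Ne^{-\nu l\delta}$.
Therefore
\[
|t_n-n\delta|\leq C\delta^{p+1}\sum_{l=0}^{n-1}e^{-\nu l\delta}
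\leq C\delta^p\min\left(n\delta,\frac{1+\nu}{\nu}\right).
\]
The other two terms are bounded by multiples of $|t_n-n\delta|$, because $|(\log x)'|\leq N+\nu$ and $|(\log y)'|\leq N+\gamma$ on $\Sigma$.

(2)\
Fix any $\delta>0$, and put
\begin{align}
\rho_\delta:=\prod_{n=0}^\infty j\circ\Phi_\delta^n.
\label{eq:rho}
\end{align}
If the product converges then $j\cdot(\rho_\delta\circ\Phi_\delta)=\rho_\delta$, which is the invariance of $\rho_\delta\omega$.

Consider the final state $(x_\infty,0)$ of an orbit.
We claim that $0<B<1$ there.
For $\nu>0$ we have $B=e^{-\gamma\delta}$.
For $\nu=0$, $B$ is the limit of $Y(F_p(\xi,\delta))/Y(\xi)$ as $\xi\to\xi_-$, which is $\partial_\xi F_p(\xi_-,\delta)$.
This lies in $(0,1)$ by induction on \eqref{eq:convex}, since $dG/d\xi=x_\infty/\gamma\in(0,1)$ at $\xi_-$.

Hence, in a small complex neighborhood of $(x_\infty,0)$,
\[
|yB|\leq\kappa|y|,\qquad |xA-x_\infty|\leq|x-x_\infty|+M|y|,\qquad |j-1|\leq M|y|
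\]
for some $\kappa<1$ and $M>0$.
Orbits starting in a smaller neighborhood $V$ remain in the first one, and $y^n$ decays geometrically along them.
So \eqref{eq:rho} converges uniformly on $V$ to a holomorphic function without zeros.
The given orbit enters $V$ after finitely many steps.
Thus $\rho_\delta$ is positive and analytic near its initial point, which was arbitrary.

Finally, let $\delta\leq\delta_0$ and $(x^0,y^0)\in\Sigma$.
Since $\Lambda(\delta)\geq\varepsilon(\delta)y/\gamma$, \eqref{eq:local} gives $\Lambda_p\geq\delta y/2$ for small $\delta_0$.
Hence $x^n-x^{n+1}\geq\delta x^ny^n/4$, and so $\delta\sum_nx^ny^n\leq4N$.
Using \eqref{eq:local} again, we obtain $|\log\rho_\delta|\leq C\delta^{p+1}\sum_nx^ny^n\leq4CN\delta^p$.
\qed

Thus \eqref{eq:dSIRv} is an area-preserving map with a conserved quantity, and hence is Liouville integrable, for every $p$ and every $\delta>0$.

\subsection{Exact solution to SIRv model}

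The parametric solutions of Refs.~\onlinecite{HLM14,Nobe23} give $t$ as an integral, which has to be inverted.
Since \eqref{eq:dSIRv} is defined for all step sizes, we can instead take a single step of size $t$ and let the order grow.

\begin{corollary}\label{cor:exact}\normalfont
For any $(x,y)\in\R_+^2$ and $t>0$, the solution to the SIRv model is
\[
x(t)=xe^{-\nu t-\Lambda},\qquad y(t)=J(x,y;\nu t+\Lambda),\qquad
\Lambda=\lim_{p\to\infty}\Lambda_p(x,y;t).
\]
The convergence is geometric in $p$.
\end{corollary}

(Proof)\quad
We use the variable $v=e^{\gamma s}-1\in[0,v_1]$, where $v_1=e^{\gamma t}-1$, and put $e_k(v)=|\Lambda_k(s)-\Lambda(s)|$.
The bracket in \eqref{eq:Duhamel} is a function $f(v)$ holomorphic near $[0,v_1]$.
So the functions $c\mapsto f(cv)$ with $0\leq v\leq v_1$ are holomorphic and uniformly bounded on a common neighborhood of $[0,1]$.
Gauss quadrature converges geometrically and uniformly for such a family \cite{Trefethen13}.
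Hence the error of the $k$-th rule is at most $M\vartheta^k$ for some $\vartheta<1$, and we enlarge $M$ so that also $e_1\leq M\vartheta$.

As a function of $\Lambda\geq0$, the bracket equals $\xi-\nu s-G(\xi-\nu s-\Lambda)$.
By lemma \ref{lem:G}, it has the Lipschitz constant $L=\max(1,x/\gamma)$.
Since $\varepsilon(s)\leq\min(1,v)$, we find
\[
e_k(v)\leq M\vartheta^k+Lv\sum_ib_{ki}\,e_{k-1}(c_{ki}v).
\]
We have $\sum_ib_{ki}c_{ki}^l=1/(l+1)$ for $l<k$.
Induction on $k$ therefore gives
\[
e_k(v)\leq M\vartheta^k\sum_{l=0}^{k-1}\frac{(Lv/\vartheta)^l}{l!}\leq M\vartheta^ke^{Lv_1/\vartheta}.
\]
Together with \eqref{eq:sol}, this proves the assertion.
\qed

\section{Integrable discretization in closed form}
\label{sec:CF}

\subsection{Closed-form functions}

We say that a function of $X=(X_1,\ldots,X_l)$, analytic near a point, is \emph{in closed form} if it is one component of an analytic, possibly complex-valued, solution $f=(f_1,\ldots,f_r)$ of a system
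\begin{align}
P_i\left(X,f_1,\ldots,f_r,e^{f_1},\ldots,e^{f_r}\right)=0\qquad(i=1,\ldots,r).
\label{eq:Khov}
\end{align}
Here the $P_i$ are polynomials over $\C$, and the Jacobian determinant $\mathcal J$ of the left-hand sides with respect to $f$ must not vanish identically along the solution.
This class contains the functions built from arithmetic operations, $\exp$, $\log$ and $W$, as well as those defined from them by nondegenerate implicit equations.
In particular, it covers \eqref{eq:dSIRv} and the usual explicit and implicit one-step methods.

We now allow $\mu\geq0$.
By a \emph{discretization} of \eqref{eq:full} we mean a map
\[
\Phi_\delta(x,y)=(x,y)+\delta(Dx,Dy)+O(\delta^2),
\]
analytic in $(x,y,\delta)$ near a point $(x_*,y_*,0)$ with $(x_*,y_*)\in\R_+^2$.
A \emph{conserved quantity} is a function $H(x,y,\delta)$, analytic near this point and nonconstant at $\delta=0$, such that $H(\Phi_\delta(x,y),\delta)=H(x,y,\delta)$.
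An \emph{invariant area form} is a form $\rho(x,y,\delta)\,dx\wedge dy$ preserved by $\Phi_\delta$, with $\rho$ analytic near this point and not identically zero at $\delta=0$.
These requirements are only local, and $H$ and $\rho$ may depend on $\delta$.
Closed form always refers to the three variables $(x,y,\delta)$.

\subsection{Differential forms}

Let $\mathcal O$ be the ring of germs of holomorphic functions of $x$ at $x_*$, and let $\mathcal M$ be its field of fractions.
We treat two settings at once:
\[
(\Bbbk,\mathcal R,\mathcal F)=(\C,\mathcal O,\mathcal M)
\qquad\mbox{or}\qquad
(\Bbbk,\mathcal R,\mathcal F)=\bigl(\C((\delta)),\mathcal O[[\delta]],\mathcal M((\delta))\bigr).
\]
In both, $\mathcal R$ is closed under $\exp$, and $\partial=d/dx$ is a derivation of $\mathcal F$ whose field of constants is $\Bbbk$.

Let $\Omega$ be the space of K\"ahler differentials of $\mathcal F$ over $\Bbbk$.
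Elements of $\mathcal F$ are algebraically independent over $\Bbbk$ if and only if their differentials are linearly independent over $\mathcal F$.
The derivation acts on $\Omega$ by $\partial(a\,db)=\partial a\,db+a\,d(\partial b)$, and defines the contraction $\iota(a\,db)=a\,\partial b$.
We use the following result of Rosenlicht (Ref.~\onlinecite{Rosenlicht76}, Proposition 4).
If $c_i\in\Bbbk$ are linearly independent over $\Q$ and $\sum c_i\,du_i/u_i+dv=0$ in $\Omega$, then $v$ and all the $u_i$ are algebraic over $\Bbbk$.

For $a\in\mathcal F$ and $f\in\mathcal R$, we put
\[
\Delta a:=da-(\partial a)dx,\qquad \theta(f):=e^{-f}d(e^f)-df.
\]
The map $\Delta$ is a derivation which vanishes on $\Bbbk(x)$ and commutes with $\partial$.
The form $\theta(f)$ is closed, is additive in $f$, and is annihilated by $\partial$ and $\iota$.
Let $Z$ be the $\Bbbk$-span of all the $\theta(f)$, and put
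\[
E:=\{a\in\mathcal F\mid\Delta a\in\mathcal FZ\},\qquad
\mathcal A:=\mathcal R/(\mathcal R\cap\Bbbk).
\]
We write $\Omega_0$, $Z_0$ and $E_0$ for the objects of the first setting when the two settings must be distinguished.
Parts (1) to (4) of the next lemma are standard in substance \cite{Ax71,Kirby10}.

\begin{lemma}\label{lem:forms}\normalfont
\begin{enumerate}
\item If $\theta_1,\ldots,\theta_r\in Z$ are linearly independent over $\Bbbk$, then $dx,\theta_1,\ldots,\theta_r$ are linearly independent over $\mathcal F$.
\item The map $\theta$ induces an isomorphism $\Bbbk\otimes_\Q\mathcal A\cong Z$.
\item $E$ is a field containing $\Bbbk(x)$, and $\partial E\subset E$ and $\Delta E\subset EZ$.
\item Suppose that $f_1,\ldots,f_r\in\mathcal R$ solve a system \eqref{eq:Khov} with $X=x$, coefficients in $\Bbbk$ and $\mathcal J\neq0$.
Then every $a\in\Bbbk(x,f,e^f)$ satisfies $\Delta a\in\sum_i\mathcal F\theta(f_i)$, and hence lies in $E$.
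\item In the second setting, let $[\,\cdot\,]_l$ denote the coefficient of $\delta^l$.
If $\Delta a=\sum_ib_i\theta(g_i)$, then $\Delta[a]_l=\sum_i[b_i]_l\,\theta([g_i]_0)$.
In particular, the coefficients of an element of $E$ lie in $E_0$.
\end{enumerate}
\end{lemma}

(Proof)\quad
(1)\
Applying $\iota$ shows that $dx$ occurs in no relation.
Take a shortest relation $\sum b_i\theta_i=0$, normalized so that one coefficient is $1$.
Applying $\partial$ gives a shorter one, so all $b_i\in\Bbbk$, a contradiction.

(2)\
An element of the kernel can be written as $\sum c_i\otimes g_i$ with $c_i\in\Bbbk$ linearly independent over $\Q$.
Then $\sum c_ie^{-g_i}d(e^{g_i})-d\left(\sum c_ig_i\right)=0$.
By Rosenlicht's result each $e^{g_i}$ is algebraic over $\Bbbk$.
So $\partial g_i=0$, and $g_i$ is zero in $\mathcal A$.

(3)\
The first two claims hold because $\Delta$ is a derivation commuting with $\partial$.
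Let $\Delta a=\sum b_i\theta_i$ with $\theta_1,\ldots,\theta_r\in Z$ independent.
Applying $d$ gives $-d(\partial a)\wedge dx=\sum db_i\wedge\theta_i$.
Taking the exterior product with $dx$ and all the $\theta_l$ with $l\neq i$, we get $db_i\wedge dx\wedge\theta_1\wedge\cdots\wedge\theta_r=0$.
Thus $db_i$ is a combination of $dx$ and the $\theta_l$.
The coefficient of $dx$ is $\iota(db_i)=\partial b_i$, so $b_i\in E$.

(4)\
We have $\Delta e^{f_i}=e^{f_i}(\Delta f_i+\theta(f_i))$.
Applying $\Delta$ to \eqref{eq:Khov} gives a linear system for the $\Delta f_i$.
Its determinant is $\mathcal J$, and its right-hand sides lie in $\sum\mathcal F\theta(f_i)$.

(5)\
The map $a\mapsto\sum_l(d[a]_l)\delta^l$ is a $\Bbbk$-linear derivation from $\mathcal F$ to $\Omega_0((\delta))$.
It induces an $\mathcal F$-linear map $\pi:\Omega\to\Omega_0((\delta))$.
For $g\in\delta\,\mathcal O[[\delta]]$, differentiating the exponential series term by term gives $\pi\theta(g)=0$.
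Hence $\pi\theta(g)=\theta([g]_0)$ for all $g\in\mathcal R$.
Applying $\pi$ to the given identity proves the claim.
\qed

\subsection{Two obstructions}

In this subsection we work in the first setting.
Let $(x_*,y_*)\in\R_+^2$ be a point with $Dx\neq0$ that lies on none of the lines of lemma \ref{lem:Darboux}.
Let $y\in\mathcal O$ be the solution to
\[
\partial y=\chi(x,y):=\frac{Dy}{Dx},\qquad y(x_*)=y_*.
\]
Under the assumptions of the next two lemmas, $y$ is transcendental over $\C(x)$.
So $K=\C(x,y)\subset\mathcal M$ is a field of rational functions in two variables, on which $D=w\partial$ with $w:=Dx$.
The first lemma follows the pattern of the theorem of Prelle and Singer \cite{PS83}.

\begin{lemma}\label{lem:mu}\normalfont
If $\mu>0$ then $y\notin E_0$.
\end{lemma}

(Proof)\quad
Suppose that $\Delta y=\sum b_i\theta_i$ with independent $\theta_i\in Z_0$.
This form is nonzero, since $y$ is transcendental.
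From $\partial\Delta y=\Delta\chi=\chi_y\Delta y$ we get $\partial b_i=\chi_yb_i$ for all $i$.
So the $b_i$ have constant ratios, and
\[
dy-\chi\,dx=b\theta,\qquad \theta\in Z_0,\quad b\neq0,\quad \partial b=\chi_yb.
\]
Applying $d$ and multiplying by $dx$ gives $db\wedge dy\wedge dx=0$.
Thus $b$ is algebraic over $K$, say of degree $n$.
Its norm $U\in K$ satisfies $\partial U=n\chi_yU$.

Now $w\chi_y+Dw/w=\partial_x(Dx)+\partial_y(Dy)$.
Hence $V=Uw^n$ satisfies
\[
\frac{DV}{V}=n(x-y-\hat\nu-\hat\gamma).
\]
Since this is a polynomial, every irreducible factor of the numerator or denominator of $V$ is invariant, and $DV/V$ is an integer combination of their cofactors.
By lemma \ref{lem:Darboux}, the only possible cofactors are $x-\hat\gamma$ and $-\hat\nu$.
Neither contains $y$, which is a contradiction.
\qed

\begin{lemma}\label{lem:key}\normalfont
If $\mu=0$ and $\gamma\neq\nu$ then $\Delta(1/w)\notin(\partial E_0)Z_0$.
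\end{lemma}

(Proof)\quad
Since $q_2(x,y)$ is constant, the nonzero form
\[
\sigma:=\left(1-\frac\gamma x\right)dx+\left(1+\frac\nu y\right)dy=-\gamma\theta(\log x)+\nu\theta(\log y)
\]
belongs to $Z_0$.
For $a\in K$ we have $\Delta a=\frac{y}{y+\nu}a_y\,\sigma$.
Since $w=-x(y+\nu)$, this gives
\[
\Delta\frac1w=g\sigma,\quad g=\frac{y}{x(y+\nu)^3},
\qquad\quad
\Delta g=g_1\sigma,\quad g_1=\frac{y(\nu-2y)}{x(y+\nu)^5}.
\]

Suppose that $g\sigma\in(\partial E_0)Z_0$.
Extending $\sigma$ to a basis $\sigma,\theta_1,\theta_2,\ldots$ of $Z_0$ and comparing coefficients, we get $g=\partial a$ with $a\in E_0$.
Write $\Delta a=b\sigma+\sum b_i\theta_i$.
From $\partial\Delta a=g_1\sigma$ we obtain $\partial b=g_1$ and $b_i\in\C$.
Therefore
\[
g\,dx+b\sigma=da-\sum b_i\theta_i
\]
is closed.
Applying $d$ and multiplying by $dx$ gives $db\wedge\sigma\wedge dx=0$, so $b$ is algebraic over $K$.
Replacing $b$ by its normalized trace, we find a rational function $b\in K$ with $\partial b=g_1$, that is,
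\begin{align}
Db=\frac{y(2y-\nu)}{(y+\nu)^4}.
\label{eq:cohom}
\end{align}
We show that no such function exists.

Let $\nu\neq0$.
If $b$ has a pole of order $l\geq1$ along an irreducible curve that is not invariant, then $Db$ has a pole of order $l+1$ there.
By lemma \ref{lem:Darboux}, it follows that $b=B/(y+\nu)^3$ with $B\in\C[x^{\pm1},y^{\pm1}]$.
Then \eqref{eq:cohom} becomes
\[
(y+\nu)DB-3y(x-\gamma)B=y(2y-\nu).
\]
At $(x,y)=(\gamma,-\nu)$ this reads $0=3\nu^2$, a contradiction.

Let $\nu=0$, and expand $b=\sum_l\beta_l(x)y^l$ in a Laurent series.
Then \eqref{eq:cohom} says that
\[
l(x-\gamma)\beta_l-x\frac{d\beta_{l-1}}{dx}
\]
equals $2$ for $l=-2$ and $0$ otherwise.
We find successively $\beta_l=0$ for $l<-2$, then $\beta_{-2}=-1/(x-\gamma)$, and then $\beta_{-1}=-x/(x-\gamma)^3$.
But the equation for $l=0$ requires $\beta_{-1}$ to be constant.
\qed

\subsection{Classification}

\begin{theorem}\label{thm:class}\normalfont
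Let $\gamma>0$, $\nu\geq0$ and $\mu\geq0$.
\begin{enumerate}
\item The SIR model with vaccination \eqref{eq:full} has a discretization in closed form with a conserved quantity in closed form if and only if $\mu=0$.
\item It has a discretization in closed form with both a conserved quantity and an invariant area form in closed form if and only if $\mu=0$ and $\gamma=\nu$.
\end{enumerate}
\end{theorem}

(Proof)\quad
For $\mu=0$, theorem \ref{thm:main} gives the discretization required in (1).
If moreover $\gamma=\nu$, the flow itself is elementary, as is well known \cite{Varma77}:
\[
x(\delta)+y(\delta)=(x+y)e^{-\gamma\delta},\qquad
\frac{y(\delta)}{x(\delta)}=\frac yx\exp\left(\frac{(x+y)\varepsilon(\delta)}{\gamma}\right).
\]
It preserves $q_2$ and $\omega$, as required in (2).

For the converse, assume that $\mu>0$ or $\gamma\neq\nu$.
Suppose that $\Phi_\delta$ and $H$, and in case (2) also $\rho$, are in closed form.

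\emph{Step 1: restriction to an invariant curve.}
We combine the defining systems into one system \eqref{eq:Khov} in the variables $(x,y,\delta)$.
Its unknowns include $H$, $\rho$ and the components of $\Phi_\delta$.
Put $H_0=H|_{\delta=0}$.
The terms of order $\delta$ in the conservation law give $DH_0=0$, and hence $\partial_yH_0\not\equiv0$.

Since $\Phi_0$ is the identity, we may move the base point slightly.
We choose it off the lines of lemma \ref{lem:Darboux}, and so that $Dx$, $\partial_yH_0$ and $\rho|_{\delta=0}$ do not vanish there.
Then $(x,H,\delta)$ are local coordinates, and $\mathcal J$ can vanish identically on a surface $H=h$ only for isolated values of $h$.
So we may also assume that it does not vanish identically on the surface $H=h$ through the base point.

Solve $H=h$ for $y=y(x,\delta)$, and restrict all functions to this surface.
They become elements of $\mathcal O[[\delta]]$.
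Together with $y$, they solve the system enlarged by the equation $H=h$.
By the chain rule, the Jacobian of this system is $\pm\mathcal J\partial_yH\neq0$.
We denote its unknowns, now including $y$, again by $f_i$.
Lemma \ref{lem:forms} (4) shows that the field $\mathcal L=\Bbbk(x,f,e^f)$ is contained in $E$.

By lemma \ref{lem:forms} (5), $[y]_0$ lies in $E_0$.
It solves $\partial y=\chi(x,y)$, because $DH_0=0$.
For $\mu>0$ this contradicts lemma \ref{lem:mu}.
This proves (1), and it remains to exclude case (2) with $\mu=0$ and $\gamma\neq\nu$.

\emph{Step 2: an invariant class.}
Put $w=Dx$, evaluated at $(x,[y]_0)$.
On the surface $H=h$, the map $\Phi_\delta$ is given by its first component
\[
\varphi=x+\delta w+O(\delta^2)\in\mathcal L.
\]
We have $\rho\,dx\wedge dy=u\,dx\wedge dH$ with $u=\rho/\partial_yH$.
The restriction of $u$ lies in $\mathcal L$, since $\partial_yH$ is obtained from \eqref{eq:Khov} by implicit differentiation.

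Define the substitution of $\varphi$ for $x$ by
\[
Sa:=\sum_{l\geq0}\frac{(\varphi-x)^l}{l!}\partial^la.
\]
This is an endomorphism of the field $\mathcal F$ over $\Bbbk$.
It preserves $\mathcal R$, commutes with $\exp$, and satisfies $\partial(Sa)=\partial\varphi\cdot S(\partial a)$.
The invariance of the area form reads
\begin{align}
u=\partial\varphi\cdot Su.
\label{eq:inv}
\end{align}
The terms of order $\delta$ in \eqref{eq:inv} give $\partial(w[u]_0)=0$.
So $[u]_0$ is a nonzero constant multiple of $1/w$.

Extend $S$ to $\Omega$ by $S(a\,db)=Sa\,d(Sb)$.
Then $S\theta(f)=\theta(Sf)$ and
\[
\Delta(Sa)=S(\Delta a)+S(\partial a)\Delta\varphi.
\]
In particular $SE\subset E$.
Applying $\Delta$ to \eqref{eq:inv}, we obtain
\begin{align}
\Delta u=\partial\varphi\cdot S(\Delta u)+\partial(Su\cdot\Delta\varphi).
\label{eq:class}
\end{align}
The last term lies in $\partial(EZ)=(\partial E)Z$.
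By lemma \ref{lem:forms} (1) and (2),
\[
EZ/(\partial E)Z\cong(E/\partial E)\otimes_\Q\mathcal A.
\]
The map $b\mapsto\partial\varphi\cdot Sb$ sends $\partial a$ to $\partial(Sa)$, and so induces a map $\bar S$ on $E/\partial E$.
Thus \eqref{eq:class} says that the class $\mathfrak c$ of $\Delta u$ in this tensor product is fixed by $\bar S\otimes S$.

Let $\mathcal B\subset\mathcal A$ be the smallest $\Q$-subspace such that $\mathfrak c\in(E/\partial E)\otimes_\Q\mathcal B$.
By lemma \ref{lem:forms} (4), $\mathcal B$ lies in the span of the $f_i$.
So it is finite-dimensional, and its elements have representatives in $E$.
Since $\mathfrak c$ is fixed, we have $\mathcal B\subset S\mathcal B$.
Comparing dimensions gives $S\mathcal B=\mathcal B$.

\emph{Step 3: the limit $\delta\to0$.}
Suppose first that $\mathcal B=0$.
Then $\Delta u=\sum(\partial a_i)\theta(g_i)$ with $a_i\in E$ and $g_i\in\mathcal R$.
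By lemma \ref{lem:forms} (5),
\[
\Delta[u]_0=\sum_i(\partial[a_i]_0)\,\theta([g_i]_0)\in(\partial E_0)Z_0.
\]
This contradicts lemma \ref{lem:key}.

Suppose next that $\mathcal B\neq0$.
Define the order of a nonzero element $g\in\mathcal A$ to be the order of $\partial g$ in $\delta$.
Elements of distinct orders are linearly independent.
So $\mathcal B$ contains a nonzero element $g$ of maximal order $l$, which we represent in $E\cap\mathcal R$.
Then
\[
Sg-g=\delta^{l+1}w\,\partial[g]_l+O(\delta^{l+2}).
\]
The class of $Sg-g$ lies in $\mathcal B$, and cannot have order greater than $l$ unless it is zero.
Hence it is zero, and $w\,\partial[g]_l$ is a nonzero constant.
Since $[g]_l\in E_0$, we get $1/w=\partial a$ for some $a\in E_0$.
Then $\Delta(1/w)=\partial(\Delta a)\in(\partial E_0)Z_0$, which again contradicts lemma \ref{lem:key}.
\qed

The same obstruction shows that the limit in corollary \ref{cor:exact} cannot be replaced by a finite formula.
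This is a statement of the kind studied by Jaoui and Kirby \cite{JK25}.

\begin{corollary}\label{cor:time}\normalfont
Let $(x(t),y(t))$ be a solution to the SIRv model in $\R_+^2$.
Then $x(t)$ is in closed form near some value of $t$ if and only if $\gamma=\nu$.
\end{corollary}

(Proof)\quad
The case $\gamma=\nu$ was treated above.
Let $\gamma\neq\nu$, and suppose that $x(t)=f_1(t)$ in a system \eqref{eq:Khov} with $X=t$.
Since $x'\neq0$, we may take $x$ as the variable, regard $t$ as an unknown, and add the equation $f_1=x$.
The new Jacobian is $\pm x'\mathcal J\neq0$, so $t\in E_0$.
Then $\Delta(1/w)=\partial(\Delta t)\in(\partial E_0)Z_0$, contrary to lemma \ref{lem:key}.
\qed

\begin{remark}\normalfont
For $\mu=0$, the proof of necessity in theorem \ref{thm:class} (2) uses only $\gamma\neq0$ and $\gamma\neq\nu$.
It therefore applies for $\nu<0<\gamma$, where \eqref{eq:SIRv} is the Lotka--Volterra predator--prey system.
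Hence this system has no Liouville integrable discretization in closed form.
In particular, Kahan's discretization, which is rational and preserves $\omega$, has no conserved quantity in closed form in the above sense.
We do not settle its integrability at a fixed step size, which is discussed in Ref.~\onlinecite{PPS09}.
\end{remark}

\section{Concluding remarks}
\label{sec:CONCL}

We have constructed explicit discretizations \eqref{eq:dSIRv} of the SIRv model of every order.
For every step size they conserve $q_1$ and $q_2$, are invertible on the whole positive quadrant, reach the exact final state and preserve an area form.

Theorem \ref{thm:class} marks the limit of such constructions.
Consider the three ingredients of a Liouville integrable discretization: the map, the conserved quantity and the area form.
For $\mu=0$ and $\gamma\neq\nu$, any two of them can be in closed form, but not all three.
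The model \eqref{eq:dSIRv} has the first two in closed form, and the exact flow has the last two.
The splitting scheme $x^{n+1}=x^ne^{-\delta(y^n+\nu)}$, $y^{n+1}=y^ne^{\delta(x^{n+1}-\gamma)}$, which preserves $\omega$, has the first and the last.
For $\mu>0$, even the first two cannot both be in closed form.

Some questions remain.
The backward step of \eqref{eq:dSIRv} is unique, but in general we obtain it only by inverting the increasing function $F_p$.
The number of evaluations of $J$ grows factorially with $p$, and we have not tried to reduce it or tested the schemes numerically.
Finally, theorem \ref{thm:class} concerns families analytic at $\delta=0$ and excludes non-elementary quadratures from the formulas.
It would be interesting to know what survives when either restriction is dropped.

\end{document}
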